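\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{hyperref}

\subjclass[2020]{Primary: 14F42. Secondary: 18G80, 19D45}
\keywords{Balmer spectrum, comparison map, Milnor-Witt $K$-theory}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Jj}{\mathscr{J}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SHA}{\mathrm{SH}^{\Aff^1}\!}
\newcommand{\kmw}[1]{K^{MW}_{*}(#1)}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
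\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Primes and connectivity in stable motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field in which $2\ne 0$. Heller and Ormsby showed that every
homogeneous prime ideal of the Milnor-Witt $K$-theory of $F$ lifts, along
Balmer's comparison map, to a tensor triangular prime of compact motivic
spectra, and also to one of compact cellular motivic spectra. We deduce
this directly from the connectivity of the motivic sphere spectrum, using
one exact sequence and Zorn's lemma. The argument treats all fields and all
primes at once and needs no computation in Milnor-Witt $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

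The thick subcategory theorem of Hopkins-Smith \cite{hs} sorts finite
spectra by prime and by chromatic height. One would like to sort compact
motivic spectra in a similar way. In the language of tensor triangular
geometry, this means describing the space $\Spc(\KK)$ of prime ideals that
Balmer \cite{balmer:spc} attaches to a tensor triangulated category $\KK$.
The first step is to decide which primes of the endomorphism ring of the
unit come from primes of $\KK$.

Fix a field $F$, and let $\KK(F)$ be either the category $\SHA(F)^c$ of
compact motivic spectra or its subcategory $\Cc(F)$ of compact cellular
spectra. Morel \cite{morel:pi0} identifies the endomorphisms of the unit,
graded by powers of $\Aff^1\smallsetminus 0$, with the Milnor-Witt
$K$-theory ring $\kmw F$. Its degree zero part is the Grothendieck-Witt
ring, so the comparison maps of \cite{balmer:sss} form a triangle
\[
\xymatrix{
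 \Spc(\KK(F)) \ar[r]^-{\rho^\bullet}\ar[rd]_{\rho} & \Spec^h(\kmw F)\ar[d] \\
  & \Spec(GW(F)).
}
\]
Balmer proved that $\rho$ is onto and raised the question for
$\rho^\bullet$ \cite[Corollary 10.1, Remark 10.5]{balmer:sss}. The purpose
of this note is to give a short proof of the answer found by Heller and
Ormsby.

\begin{theorem}[{\cite[Theorem 1.1]{ho}}]\label{thm:main}
For every field $F$ of characteristic other than $2$, the maps
\[
 \rho^\bullet:\Spc(\SHA(F)^c)\longrightarrow\Spec^h(\kmw F)
\]
and
\[
 \rho^\bullet:\Spc(\Cc(F))\longrightarrow\Spec^h(\kmw F)
\]
are surjective.
\end{theorem}

We obtain it as a case of the following criterion.

\begin{theorem}\label{thm:criterion}
Let $\KK$ be an essentially small tensor triangulated category, let
$u\in\KK$ be $\otimes$-invertible, and put
$R=\bigoplus_{n\in\ZZ}[\one,u^{\otimes n}]$. Assume that
\begin{equation}\label{eq:conn}
 [\one,\Sigma^i u^{\otimes n}]=0\qquad\text{for all $i>0$ and all $n\in\ZZ$.}
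\end{equation}
Then $\rho^\bullet:\Spc(\KK)\to\Spec^h(R)$ is surjective.
\end{theorem}

Here is the idea. A prime of $\KK$ over $\pp$ has to contain the cones of
the homogeneous elements outside $\pp$, and it has to avoid all tensor
products of cones of homogeneous elements $f_1,\dots,f_r\in\pp$. Homotopy
groups show that these demands are compatible. Every object in the ideal
generated by the first kind of cone has homotopy which vanishes at $\pp$.
By \eqref{eq:conn}, a product of the second kind has lowest homotopy module
$R/(f_1,\dots,f_r)$, which does not vanish at $\pp$.

The proof in \cite{ho} works through Thornton's list \cite{thornton} of the
homogeneous primes of $\kmw F$. It reduces to algebraically closed and real
closed fields, uses the structure of Milnor-Witt $K$-theory with $\eta$ or
$[-1]$ inverted, and applies Balmer's surjectivity theorem for $\rho$ to
three categories. The prime $([F^\times],2,\eta)$ needs a further
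connectedness argument, adapted from Kelly's treatment of finite fields
\cite{kelly}, which relies on the dualizability of smooth schemes away from
the characteristic. We use none of these steps. The only input to our
argument is Morel's connectivity theorem, which \cite{ho} also needs in
order to apply Balmer's theorem.

The closest earlier argument is Balmer's proof
\cite[Theorem 7.13]{balmer:sss} that the ungraded map $\rho$ is onto when
\eqref{eq:conn} holds for $n=0$. The idea of testing surjectivity on tensor
products of cones, and of controlling these by connectivity, is his. What
we add is the observation that it can be run in all weights $n$
simultaneously, and that this gives the whole of Theorem~\ref{thm:main}.
Related results have recently been obtained with weight complex functors,
by Sanders \cite{sanders} for the ungraded map of a connective category and
by Schemeil-Sparks \cite{ss} for graded comparison maps of Tate motives
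with finite coefficients. Those methods give finer information where they
apply. For surjectivity we need no weight structure, enhancement, or
duality.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes definitions and states Morel's theorems.
Section~\ref{sec:surj} proves Theorems~\ref{thm:criterion}
and~\ref{thm:main}. Section~\ref{sec:q} records two questions that the
argument does not answer.

\subsection*{Notation}
\begin{itemize}
\item $(\KK,\otimes,\one)$: an essentially small tensor triangulated
category, with suspension $\Sigma$ and morphism groups $[X,Y]$.
\item $u$: a $\otimes$-invertible object of $\KK$, with tensor powers
$u^n$ for $n\in\ZZ$.
\item $S^0$, $S^\alpha$: the motivic sphere spectrum and the suspension
spectrum of $(\Aff^1\smallsetminus 0,1)$.
\item $\Cc(F)$: the thick subcategory of $\SHA(F)^c$ generated by the smash
powers $S^{n\alpha}$, $n\in\ZZ$.
\end{itemize}

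\section{Preliminaries}\label{sec:prelim}
Everything in this section is standard.

\subsection{Tensor triangular geometry}
By an \emph{ideal} of $\KK$ we mean a thick triangulated subcategory closed
under tensoring with arbitrary objects. A proper ideal $\Pp$ is
\emph{prime} if $A\otimes B\in\Pp$ forces $A\in\Pp$ or $B\in\Pp$, and
$\Spc(\KK)$ is the set of primes. They are produced by the following lemma
of Balmer, whose proof we include.

\begin{lemma}[{\cite[Lemma 2.2]{balmer:spc}}]\label{lem:zorn}
Let $\Tt$ be a class of objects which contains $\one$ and is closed under
$\otimes$. Every ideal $\Jj$ disjoint from $\Tt$ lies in a prime disjoint
from $\Tt$.
\end{lemma}
\begin{proof}
By Zorn's lemma there is an ideal $\Pp\supseteq\Jj$ which is maximal among
those disjoint from $\Tt$. It is proper because $\one\in\Tt$. Suppose
$A\otimes B\in\Pp$ and $A\notin\Pp$. The ideal
$\{X\mid X\otimes B\in\Pp\}$ contains $\Pp$ and $A$, so it contains some
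$T\in\Tt$. The ideal $\{Y\mid T\otimes Y\in\Pp\}$ then contains $\Pp$ and
$B$, and it is disjoint from $\Tt$. By maximality, $B\in\Pp$.
\end{proof}

As in \cite[\S3]{balmer:sss}, we fix associative identifications
$u^a\otimes u^b=u^{a+b}$. For $X\in\KK$ and $m\in\ZZ$, set
\[
 \pi_m(X)_n=[\one,u^n\otimes\Sigma^{-m}X],\qquad
 \pi_m(X)_*=\bigoplus_{n\in\ZZ}\pi_m(X)_n.
\]
The product $fx=f\otimes x$ makes $R=\pi_0(\one)_*$ a graded ring and makes
$\pi_m(-)_*$ a homological functor to graded left $R$-modules. In this
notation, \eqref{eq:conn} says that $\pi_m(\one)_*=0$ for $m<0$.

The subring $R_0$ is central, and homogeneous elements of $R$ commute up to
units of $R_0$ \cite[\S3]{balmer:sss}. Homogeneous ideals of $R$ are
therefore two-sided. Such an ideal is \emph{prime} if the homogeneous
elements outside it include $1$ and are closed under multiplication, and
$\Spec^h(R)$ is the set of these primes. The comparison map
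$\rho^\bullet:\Spc(\KK)\to\Spec^h(R)$ of \cite[Theorem 5.3]{balmer:sss} is
given by
\[
 \rho^\bullet(\Pp)=\bigl(\,f\in R\text{ homogeneous}\mid\cone(f)\notin\Pp\,\bigr).
\]

For $f\in R_d$ it is convenient to use the twisted cone
$Cf=u^{-d}\otimes\cone(f)$. It lies in the same ideals as $\cone(f)$, and
it sits in an exact triangle
\begin{equation}\label{eq:triangle}
 u^{-d}\xrightarrow{\ \id\otimes f\ }\one\longrightarrow Cf
 \longrightarrow\Sigma u^{-d}.
\end{equation}

\subsection{Stable motivic homotopy theory and Milnor-Witt
\texorpdfstring{$K$}{K}-theory}
Both choices of $\KK(F)$ are essentially small full tensor triangulated
subcategories of $\SHA(F)$, with unit $S^0$, in which $u=S^\alpha$ is
invertible. The groups $\pi_m(S^0)_n\cong[S^m,S^{n\alpha}]$ are thus the
same for both.

\begin{theorem}[Morel]\label{thm:morel}
Let $F$ be a field.
\begin{enumerate}
\item We have $\pi_m(S^0)_n=0$ for all $m<0$ and all $n\in\ZZ$.
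\item If the characteristic of $F$ is not $2$, then
$\pi_0(S^0)_*\cong\kmw F$ as graded rings.
\end{enumerate}
\end{theorem}

Part (1) is the stable connectivity theorem \cite{morel:conn} for the
sphere. It holds without any perfectness assumption; see
\cite[Corollary 2.4]{hoyois}, taking $X=\Spec F$, $E=S^0$ and $d=0$.
Part (2), for which see \cite{morel:pi0,morel:lnm}, is the identification
through which Theorem~\ref{thm:main} is stated. We use it only to name the
target of $\rho^\bullet$.

\section{Surjectivity}\label{sec:surj}
We begin with the effect on homotopy of tensoring with a single cone. This
does not require \eqref{eq:conn}.

\begin{lemma}\label{lem:ses}
For $f\in R_d$, $X\in\KK$ and $m\in\ZZ$, there is an exact sequence of
graded $R$-modules
\[
 0\longrightarrow\frac{\pi_m(X)_*}{f\,\pi_m(X)_*}\longrightarrow
 \pi_m(Cf\otimes X)_*\longrightarrow
 \{x\in\pi_{m-1}(X)_{*-d}\mid fx=0\}\longrightarrow 0.
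\]
\end{lemma}
\begin{proof}
Tensoring \eqref{eq:triangle} with $X$ gives an exact sequence of graded
$R$-modules
\[
 \pi_m(X)_{*-d}\xrightarrow{\varphi}\pi_m(X)_*\to\pi_m(Cf\otimes X)_*
 \to\pi_{m-1}(X)_{*-d}\xrightarrow{\varphi}\pi_{m-1}(X)_*.
\]
On elements of degree $n-d$, the map $\varphi$ is induced by
$\id\otimes f:u^{n-d}\to u^n$, whereas multiplication by $f$ is induced by
$f\otimes\id:u^{n-d}\to u^n$. These differ by the symmetry
$u^d\otimes u^{n-d}\cong u^{n-d}\otimes u^d$, an automorphism of $u^n$.
Since $u^n$ is invertible, this automorphism is multiplication by a unit
$e\in R_0$. So $\varphi(x)=efx=fex$ in this degree, and $\varphi$ has the
same kernel and image as multiplication by $f$.
\end{proof}

The criterion follows by using this sequence twice.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $\pp\in\Spec^h(R)$, and let $S$ be the multiplicative set of
homogeneous elements outside $\pp$. Call a graded $R$-module
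\emph{$S$-torsion} if each of its homogeneous elements is killed by some
element of $S$. Define
\[
 \Jj=\{X\in\KK\mid \pi_0(X\otimes Y)_*\text{ is $S$-torsion for every }Y\in\KK\}.
\]
Let $\Tt$ consist of the objects isomorphic to
$Cf_r\otimes\dots\otimes Cf_1$ for some $r\ge0$ and homogeneous
$f_1,\dots,f_r\in\pp$. There are three steps.

\subsection*{Step 1}
We show that $\Jj$ is an ideal containing $Cs$ for every $s\in S$.

If $M'\to M\to M''$ is exact and $M'$, $M''$ are $S$-torsion, then so is
$M$. Indeed, given a homogeneous $x\in M$, some $t\in S$ kills its image in
$M''$. Then $tx$ comes from $M'$, so $t'tx=0$ for some $t'\in S$. Hence
$\Jj$ is closed under extensions. It is plainly closed under summands, and
since $Y$ is arbitrary it is closed under $\Sigma^{\pm1}$ and under
tensoring with any object. Thus $\Jj$ is an ideal.

Now apply Lemma~\ref{lem:ses} with $f=s$, $X=Y$ and $m=0$. Both outer terms
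are killed by $s$, so the middle term is $S$-torsion. Therefore $Cs\in\Jj$.

\subsection*{Step 2}
We show that $\Jj$ is disjoint from $\Tt$.

Let $T_r=Cf_r\otimes\dots\otimes Cf_1$, with the $f_i\in\pp$ homogeneous.
We claim that
\[
 \pi_m(T_r)_*=0\ \text{ for }m<0,\qquad
 \pi_0(T_r)_*\cong R/(f_1,\dots,f_r).
\]
For $T_0=\one$ this is \eqref{eq:conn} and the definition of $R$. Assume
the claim for $T_{r-1}$, and apply Lemma~\ref{lem:ses} with $f=f_r$ and
$X=T_{r-1}$. For $m\le0$ the right-hand term vanishes, so
\[
 \pi_m(T_r)_*\cong\pi_m(T_{r-1})_*/f_r\,\pi_m(T_{r-1})_*,
\]
which is the claim for $T_r$. The annihilator of the class of $1$ in
$R/(f_1,\dots,f_r)$ lies in $\pp$, so this module is not $S$-torsion.
Taking $Y=\one$, we see that $T_r\notin\Jj$.

\subsection*{Step 3}
The class $\Tt$ contains $\one$ and is closed under $\otimes$, so
Lemma~\ref{lem:zorn} provides a prime $\Pp\supseteq\Jj$ disjoint from
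$\Tt$. Let $f\in R$ be homogeneous. If $f\notin\pp$, then
$Cf\in\Jj\subseteq\Pp$. If $f\in\pp$, then $Cf\in\Tt$ and so
$Cf\notin\Pp$. Hence $\rho^\bullet(\Pp)=\pp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:criterion} to $\KK=\SHA(F)^c$ and to $\KK=\Cc(F)$,
with $u=S^\alpha$. Condition \eqref{eq:conn} holds by
Theorem~\ref{thm:morel}(1), and $R\cong\kmw F$ by
Theorem~\ref{thm:morel}(2).
\end{proof}

\begin{remark}
The characteristic of $F$ was used only to name the ring $R$. Over any
field, the same proof shows that
$\rho^\bullet:\Spc(\KK)\to\Spec^h(\pi_0(S^0)_*)$ is onto for every
essentially small full tensor triangulated subcategory
$\KK\subseteq\SHA(F)$ containing $S^{\pm\alpha}$.
\end{remark}

\begin{remark}
Balmer's hypothesis, the case $n=0$ of \eqref{eq:conn}, does not suffice
for Theorem~\ref{thm:criterion}. Consider the standard example of perfect
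complexes on $\PP^1_F$ with $u=\mathcal{O}(1)$, where $R=F[x,y]$. His
hypothesis holds because $\mathcal{O}$ has no higher cohomology. But $Cx$
and $Cy$ have disjoint supports, so $Cx\otimes Cy=0$ and every prime
contains one of them. Thus $\rho^\bullet$ misses $(x,y)$. Here
\eqref{eq:conn} fails because $H^1(\PP^1_F,\mathcal{O}(-2))\ne0$.
\end{remark}

\section{Questions}\label{sec:q}
Like the original proof, ours shows that primes exist without exhibiting
them.

\begin{question}
Is there an explicit prime of $\SHA(F)^c$ over $([F^\times],2)$, described
uniformly in $F$?
\end{question}

For $\Cc(F)$, Heller and Ormsby obtain one from a cellular field spectrum
\cite[\S4]{ho}.

\begin{question}
For which base schemes $B$ is
$\rho^\bullet:\Spc(\SHA(B)^c)\to\Spec^h(\pi_0(S^0)_*)$ surjective?
\end{question}

In a recent preprint, R\"ondigs \cite{rondigs} proves both parts of
Theorem~\ref{thm:morel} over $\ZZ$, with Milnor-Witt $K$-theory defined by
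the usual presentation. Given this, Theorem~\ref{thm:criterion} applies to
$B=\Spec\ZZ$. He also notes that $\pi_{-1}(S^0)_1\ne0$ over
$\ZZ[\sqrt{-5}]$, so the criterion does not cover all rings of integers.

\end{document}
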